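# Cycles and Directed Paths Are WK[1]-Complete, Even in Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hardness for the class WK[1] of Hermelin, Kratsch, Sołtys, Wahlström and Wu is the usual evidence against polynomial Turing kernels. These authors showed that finding a multicolored path or cycle, directed or undirected, is complete for WK[1], and asked whether the colors are needed.

We show that for three of the four problems they are not. Finding a cycle of length exactly $k$, a directed cycle of length exactly $k$, or a directed path on $k$ vertices is WK[1]-complete, even on planar graphs of maximum degree three. Under the WK[1] conjecture, this also gives a negative answer to Jansen's question on Turing kernels for planar subgraph isomorphism. More generally, we classify the patterns obtained from a fixed planar graph by stretching one edge into a long path. On planar hosts, such a pattern has a polynomial Turing kernel if the stretched edge lies on a pendant path, and is WK[1]-complete otherwise.

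## 1 Introduction

A kernel is a polynomial-time algorithm that shrinks an instance of a parameterized problem to a size bounded in the parameter. Which problems have kernels of polynomial size is a central question of parameterized complexity. Path and cycle problems were among the first negative examples. Color-coding finds a path or cycle on $k$ vertices in time $2^{O(k)}n^{O(1)}$ [1], but these problems have no polynomial kernels unless the polynomial hierarchy collapses [3, 6].

That lower bound does not apply to *Turing kernels*, which may ask an oracle about polynomially many small instances. To treat these, Hermelin et al. [8] introduced the class WK[1] and conjectured that its complete problems have no polynomial Turing kernels. The complete problems include CLIQUE($k\log n$), CONNECTED VERTEX COVER($k$), and the multicolored versions of PATH($k$), CYCLE($k$), DIRECTED PATH($k$) and DIRECTED CYCLE($k$). The hardness of the uncolored versions was the first question they left open.

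Later work on the uncolored problems produced algorithms. Jansen [9] gave polynomial Turing kernels on planar graphs, among other classes, for undirected paths and for undirected cycles of length *at least* $k$. Jansen, Pilipczuk and Wrochna [11] extended the result for paths to every class excluding a topological minor. Jansen also asked whether subgraph isomorphism has a polynomial Turing kernel on planar graphs, and named cycles of length *exactly* $k$ as the simplest unresolved case. To our knowledge, none of the four uncolored problems was known to be WK[1]-hard, even on general graphs.

We prove the following.

- CYCLE($k$), which asks for a cycle of length exactly $k$, is WK[1]-complete on planar graphs of maximum degree three.
- DIRECTED PATH($k$) and DIRECTED CYCLE($k$) are WK[1]-complete on digraphs whose underlying graph is planar of maximum degree three.
- Fix a graph $H$ and an edge $e$, and let the pattern be $H$ with $e$ replaced by a path of length $k$. Finding this pattern is WK[1]-complete if $e$ lies on a cycle or between two vertices of degree at least three. Otherwise it reduces to undirected PATH($k$). For planar patterns and hosts this is a full dichotomy. In particular, adding two leaves at each end of a long path turns a problem with a polynomial Turing kernel into a WK[1]-complete one.
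- On a class of hosts closed under topological minors, the three problems in the first two items take polynomial time if the class has bounded treewidth, and are WK[1]-hard otherwise.

The obstacle to all these reductions is that an uncolored path can switch tracks wherever two tracks meet. Jansen and Marx [10] left the same obstacle in place when they classified hereditary pattern classes: one of their hardness cases is only as hard as the long path problem.

We first work in a planar model in which paths must go straight at junctions. In this model, two bundles of tracks that pass through each other force all paths to choose the same bundle. A binary tree of such choices is a lookup table with polynomially many entries, crossed by paths of polylogarithmic length. We then implement a junction by a seven-vertex graph in which every turn misses a vertex.

Several ingredients have precedents. The junction is a variant of the exclusive-or gadget of Garey, Johnson and Tarjan [7]. Binary identifiers and binary selection trees are used in [4, 5, 8]. Marx, Pilipczuk and Pilipczuk [12] pass logarithmically many bits between planar gadgets in their lower bound for Steiner trees. Włodarczyk and Zehavi [14] proved WK[1]-hardness for planar disjoint paths, where the paths may be arbitrarily long.

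Our results fall short of the main question of [8]. We do not derive the WK[1] conjecture from a classical assumption, and our lower bounds for Turing kernels depend on it. We also prove nothing about undirected PATH($k$) on general graphs.

Section 2 fixes definitions. Section 3 introduces the planar model and proves its hardness. Section 4 derives the results listed above, and Section 5 discusses their limits.

## 2 Preliminaries

We write $[q]=\{1,\dots,q\}$. Graphs are simple, and digraphs may contain two opposite arcs. The *underlying graph* of a digraph joins two vertices by one edge if some arc joins them. Subgraphs need not be induced. As in [8], the parameter of a problem follows its name in parentheses. Appendix A defines the problems.

**Definition 1 (Turing kernel).** A *polynomial Turing kernel* for a parameterized problem is a polynomial-time algorithm that decides it using an oracle for some fixed problem. On an input with parameter $k$, all queries must have size $k^{O(1)}$.

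**Definition 2 (PPT).** A *polynomial parametric transformation* (PPT) is a polynomial-time many-one reduction whose output parameter is polynomially bounded in its input parameter.

We use the following facts.

**Lemma 1 ([8, Lemma 1 and Theorem 3]).** *PPTs compose. If $L$ has a PPT to a problem with a polynomial Turing kernel, then $L$ has a polynomial Turing kernel. A problem is in* WK[1] *if and only if it has a PPT to* CLIQUE($k\log n$).

A problem is WK[1]-*hard* if CLIQUE($k\log n$) has a PPT to it. It is hard *on* a class of graphs if the PPT outputs only graphs of that class. The WK[1] *conjecture* states that no WK[1]-hard problem has a polynomial Turing kernel.

Membership is routine for our problems, as noted in [8].

**Lemma 2.** *Finding a pattern of bounded treewidth in a graph or digraph, parameterized by the number $p$ of pattern vertices, is in* WK[1].

*Proof.* Let $P$ be the pattern and $G$ the host, with $n\ge p$ vertices. Color-coding solves the problem in time $2^{O(p)}n^{O(1)}$ [1], so we may assume $\log n<p$. Form a graph on $V(P)\times V(G)$. Join $(a,x)$ and $(b,y)$ if $a\ne b$, $x\ne y$, and mapping $a$ to $x$ and $b$ to $y$ preserves every edge or arc of $P$ between $a$ and $b$. This graph has a $p$-clique if and only if $G$ contains $P$. The new parameter is $p\log(pn)=O(p^2)$. □

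## 3 A Planar Hard Problem for WK[1]

This section introduces the problem from which all later reductions start.

**Definition 3 (Layered graph).** A *layered graph* of height $h\ge2$ is a digraph whose nodes lie on nonempty levels $1,\dots,h$, each ordered from left to right, such that:

- every arc leads from one level to the next;
- no two arcs cross, that is, there are no arcs $(x,y)$ and $(x',y')$ starting on the same level with $x$ left of $x'$ and $y$ right of $y'$;
- every node has at most two incoming and at most two outgoing arcs.

A node with two incoming and two outgoing arcs is a *junction*. A *route* is a directed path from level $1$ to level $h$ that goes *straight* at every junction: it enters by the left arc and leaves by the right arc, or it enters by the right arc and leaves by the left arc.

**Definition 4 (Block).** A *block* of width $q$ is a layered graph with $q$ nodes on its first level and $q$ nodes on its last. These are its *inputs* and *outputs*, each numbered $1,\dots,q$ from the left. For $A,B\subseteq[q]$, the block *connects $A$ to $B$* if some family of node-disjoint routes has exactly $A$ as its set of first nodes and exactly $B$ as its set of last nodes.

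Since arcs do not cross, node-disjoint routes keep their left-to-right order. The problem STRAIGHT LINKAGE($w+h$) asks whether a given block of width $w$ and height $h$ connects $[w]$ to $[w]$.

**Theorem 1.** STRAIGHT LINKAGE($w+h$) *is* WK[1]-*hard, even when $w$ is even.*

We build layered graphs by three operations.

- Layered graphs of equal height can be placed *side by side*.
- A layered graph is *mirrored* by reversing its arcs and the order of its levels. Its routes are reversed accordingly.
- If the last level of $X$ and the first level of $Y$ have equal size, we *stack* $X$ on $Y$ by adding an arc from the $i$-th node of the former level to the $i$-th node of the latter, for every $i$.

Stacking creates no new junctions, so routes in a stack are concatenations of routes. In particular, a stack of blocks $X$ and $Y$ connects $A$ to $C$ if and only if, for some $B$, the block $X$ connects $A$ to $B$ and $Y$ connects $B$ to $C$.

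The next lemma is the main step. It takes the union of two blocks at only an additive cost in height.

**Lemma 3.** *Let $X_0$ and $X_1$ be blocks of width $q\ge2$ and equal height $h$. In polynomial time one can construct a block of width $q$ that connects $A$ to $B$ if and only if $X_0$ or $X_1$ does. It consists of $X_0$, $X_1$ and $O(q^3)$ further nodes. Its height depends only on $q$ and $h$, and is at most $h+6q^2$.*

*Proof.* We first construct a layered graph $F$, the *fork*. Its first level has $q$ nodes and its second has $2q$. The $j$-th node of the first level has arcs to the nodes in positions $2j-1$ and $2j$ of the second. These arcs begin two *wires*, named $(j,0)$ and $(j,1)$.

A *swap* at position $i$ appends two levels.

- The first new level has one common node that receives arcs from positions $i$ and $i+1$. For every other position it has one node, which receives an arc from that position.
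- The second new level again has $2q$ nodes. The common node sends arcs to positions $i$ and $i+1$. Every other node sends one arc to its original position.

The common node is a junction. Going straight through it exchanges the wires in positions $i$ and $i+1$.

Call $c$ the *type* of the wire $(j,c)$. Using $\binom q2$ swaps, move all wires of type 0 to the left of all wires of type 1. Using $q^2$ further swaps, move all wires of type 1 to the left of all wires of type 0. Every swap exchanges wires of different types, and in the second phase each wire of type 0 meets each wire of type 1. The final order is
$$(1,1),\dots,(q,1),\ (1,0),\dots,(q,0).$$
The fork has height $3q^2-q+2\le3q^2$ and $O(q^3)$ nodes. Its routes are exactly the $2q$ wires, and
$$\text{for } j\ne j', \text{ the wires } (j,c) \text{ and } (j',c') \text{ share a node if and only if } c\ne c'. \tag{1}$$

Place $X_1$ and $X_0$ side by side, with $X_1$ on the left. Stack $F$ on top of them and the mirrored fork below them. A route in the resulting block consists of a wire $(j,c)$, a route of $X_c$ from input $j$ to some output $j'$, and the mirrored wire $(j',c)$.

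Node-disjoint routes start at distinct inputs, so by (1) they all have the same type $c$. Their middle parts are disjoint routes of $X_c$ with the same input and output numbers. Conversely, disjoint routes of $X_c$ extend by wires of type $c$, and by (1) the extensions are disjoint. □

**Lemma 4.** *Let $q\ge2$, and let $R$ be a nonempty set of pairs of $m$-element subsets of $[q]$. In time polynomial in $q+|R|$ one can construct a block of width $q$ and height $O(q^2(1+\log|R|))$ that connects an $m$-element set $A$ to a set $B$ if and only if $(A,B)\in R$.*

*Proof.* For one pair $(A,B)$, take two levels of $q$ nodes. Add an arc from the $i$-th smallest element of $A$ to the $i$-th smallest element of $B$, for $i\in[m]$. These arcs do not cross, and $(A,B)$ is the only pair of $m$-element sets that this block connects.

List the pairs of $R$, repeating some so that their number is a power of two below $2|R|$. Combine their blocks by Lemma 3 along a complete binary tree. The tree has depth $\lceil\log|R|\rceil$, and the final block has $O(q^3|R|)$ nodes. □

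*Proof of Theorem 1.* Let $(G,k)$ be an instance of CLIQUE($k\log n$). We may assume that $2\le k\le n$ and that $G$ has an edge. After adding isolated vertices, the vertex set is $\{0,1\}^\ell$ for an even number $\ell=O(\log n)$.

The *code* of a binary word $u$ of length $p$ is
$$\langle u\rangle=\{2i-1+u_i : i\in[p]\}\subseteq[2p].$$
Thus the codes are exactly the sets with one element in each pair $\{2i-1,2i\}$.

Apply Lemma 4 with $q=4\ell$, $m=2\ell$ and
$$R=\{(\langle uv\rangle,\langle vu\rangle) : u \text{ and } v \text{ are adjacent in } G\},$$
where $uv$ denotes concatenation. This gives a block $T$ of height $O(\ell^3)$.

For $i\in[k-1]$, form a block $Y_i$ of width $2k\ell$ by placing $2\ell(i-1)$ vertical paths to the left of $T$ and $2\ell(k-i-1)$ to its right. If the set of inputs is a code $\langle v_1\cdots v_k\rangle$, then exactly $2\ell$ routes enter $T$, at $\langle v_iv_{i+1}\rangle$. Hence $Y_i$ connects $\langle v_1\cdots v_k\rangle$ to a set $B$ if and only if $v_i$ and $v_{i+1}$ are adjacent and $B$ is the code of the sequence with these two vertices exchanged.

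Stack copies of these blocks in the order
$$Y_1,\dots,Y_{k-1},\quad Y_1,\dots,Y_{k-2},\quad\dots,\quad Y_1.$$
The first run moves $v_1$ past $v_2,\dots,v_k$. The second moves $v_2$ past $v_3,\dots,v_k$, and so on. Every two entries are exchanged exactly once. So the stack connects $\langle v_1\cdots v_k\rangle$ to some set if and only if $v_1,\dots,v_k$ are pairwise adjacent, and that set is then a code.

Let $w=k\ell$. Add a new first level $s_1,\dots,s_w$, with arcs from $s_j$ to inputs $2j-1$ and $2j$. Add a new last level $t_1,\dots,t_w$, with arcs from outputs $2j-1$ and $2j$ to $t_j$. This creates no junctions.

Disjoint routes from all of $s_1,\dots,s_w$ enter the stack at a code, so they give a $k$-clique. Conversely, a $k$-clique gives disjoint routes through the stack from a code to a code, and these extend to the new levels. The block has polynomial size, even width $k\ell$ and height $O(k^2\ell^3)$. The reduction is therefore a PPT. □

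## 4 Path and Cycle Problems

For a graph $H$ and an edge $e$, let $H_e^k$ be the graph obtained by replacing $e$ with a path of $k$ edges. The problem $(H,e)$-SUBGRAPH($k$) asks whether a given graph contains $H_e^k$. Call $e$ *anchored* if it lies on a cycle of $H$, or on a path between two vertices of degree at least three.

**Theorem 2.** *Fix a graph $H$ of maximum degree $\Delta$ and an edge $e$ of $H$.*

1. *If $e$ is anchored, then $(H,e)$-*SUBGRAPH($k$) *is* WK[1]-*complete. If $H$ is planar, this holds on planar graphs of maximum degree $\max(3,\Delta)$.*
2. *If $e$ is not anchored, then $(H,e)$-*SUBGRAPH($k$) *has a polynomial Turing kernel on planar graphs. It has one on all graphs if* PATH($k$) *does.*

**Theorem 3.** DIRECTED PATH($k$) *and* DIRECTED CYCLE($k$) *are* WK[1]-*complete, even on digraphs whose underlying graph is planar of maximum degree three.*

Membership in WK[1] follows from Lemma 2 in all cases. Section 4.1 turns a block into an ordinary graph. Sections 4.2 and 4.3 prove the two theorems, and Section 4.4 gives further consequences.

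### 4.1 Replacing the Junctions

Let $X$ be a block of even width $w$ and height $h$, with inputs $s_1,\dots,s_w$ and outputs $t_1,\dots,t_w$. We replace each node by a *gadget* on seven vertices.

A node that is not a junction becomes a path. One end of the path is its *top port* and the other is its *bottom port*.

A junction becomes the following *ladder*, with top ports $a_1,b_1$ and bottom ports $a_3,b_3$.

```
a1 ------- b1
|           |
a2 -- c -- b2
|           |
a3 ------- b3
```

Each arc $(x,y)$ becomes an edge, called a *link*, from a bottom port of $x$ to a top port of $y$. At a ladder, the left arcs use $a_1$ and $a_3$, and the right arcs use $b_1$ and $b_3$. Call the resulting graph $\Gamma$.

The graph $\Gamma$ has maximum degree three. Since the arcs of $X$ do not cross, $\Gamma$ has a planar drawing in a rectangle. In this drawing the top ports of $s_1,\dots,s_w$ lie in order on the upper side, and the bottom ports of $t_1,\dots,t_w$ lie in order on the lower side. These $2w$ ports have degree one. From now on, $s_i$ and $t_i$ denote these ports.

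**Lemma 5.** *A Hamiltonian path of a gadget whose ends are both ports joins a top port to a bottom port. A ladder has exactly two such paths, one from $a_1$ to $b_3$ and one from $b_1$ to $a_3$.*

*Proof.* Only the ladder needs an argument. The path contains $a_2cb_2$, and exactly one further edge at each of $a_2$ and $b_2$. If both further edges went up, the path could not reach $a_3$ or $b_3$. For the same reason they do not both go down. So one goes up and the other goes down, and the two remaining vertices must be attached by the edges $a_1b_1$ and $a_3b_3$. This leaves the paths $a_1b_1b_2ca_2a_3b_3$ and $b_1a_1a_2cb_2b_3a_3$. □

A *full descent* is a path of $\Gamma$ that consists of a Hamiltonian path of one gadget on each level, together with $h-1$ links joining them. It has $7h$ vertices.

**Lemma 6.** *The block $X$ connects $[w]$ to $[w]$ if and only if $\Gamma$ contains $w$ vertex-disjoint full descents. Any such descents join $s_i$ to $t_i$ for every $i\in[w]$.*

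*Proof.* By Lemma 5, a path entering a ladder by one link and leaving by another can cover the ladder exactly when it goes straight. So routes correspond to full descents. A full descent covers every gadget that it meets, so descents are vertex-disjoint exactly when their routes are node-disjoint. The last claim holds because disjoint routes keep their order. □

### 4.2 Undirected Patterns

The next two lemmas prove the two parts of Theorem 2. In the first, links are made so long that the prescribed length limits how many a solution can use. The solution can then reach that length only by covering every gadget it visits.

**Lemma 7.** *If $e$ is anchored, then* STRAIGHT LINKAGE($w+h$) *with even $w$ has a PPT to $(H,e)$-*SUBGRAPH($k$)*. The output graph has maximum degree at most $\max(3,\Delta)$, and is planar if $H$ is.*

*Proof.* Let $e=uv$, and put
$$N=wh,\qquad V=6N+3,\qquad \kappa=(N-1)V+6N+2=NV-1,\qquad M=|E(H)|.$$

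Add $w-1$ *connectors* to $\Gamma$: the edge $t_it_{i+1}$ for each odd $i<w$, and the edge $s_is_{i+1}$ for each even $i<w$. Call the result $\Gamma_0$. Take a disjoint copy of $H-e$, and join it to $\Gamma_0$ by two *handles*, the edges $us_1$ and $vs_w$.

Links and connectors are *heavy* and have weight $V$. Gadget edges and handles have weight $1$. Replace each of these edges, of weight $x$, by a path of $xM$ edges, leaving the copy of $H-e$ unchanged. Output the resulting graph $G$ and the number $k=\kappa M$.

We have $k=O((wh)^2)$, the construction takes polynomial time, and the degree bound holds. The graph $\Gamma_0$ is planar with $s_1$ and $s_w$ on its outer face. If $H$ is planar, we may therefore draw $\Gamma_0$ and the handles in place of $e$.

Suppose that $X$ connects $[w]$ to $[w]$. Join the descents of Lemma 6 by the connectors, traversing them alternately down and up. Since $w$ is even, this gives a path from $s_1$ to $s_w$. With the handles it becomes a path from $u$ to $v$. It has $w(h-1)+(w-1)=N-1$ heavy edges, $6N$ gadget edges and two handles, so its weight is $\kappa$. Together with $H-e$, it yields a copy of $H_e^k$ in $G$.

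Conversely, suppose that $G$ contains $H_e^k$. Choose a cycle of $H$ through $e$ if there is one. Otherwise $e$ is a bridge, and we choose a path through $e$ between two vertices of degree at least three. Let $Q$ be the corresponding cycle or path in the copy of $H_e^k$. It has $\kappa M+r$ edges for some $0\le r<M$.

If $Q$ is a path, its ends have degree at least three in $G$. So in both cases $Q$ contains each subdivided edge of the construction entirely or not at all. It also contains fewer than $M$ edges of the copy of $H-e$. Dividing by $M$ shows that the weighted edges of $Q$ have total weight exactly $\kappa$. From here on we ignore the subdivisions.

We claim that $Q\cap\Gamma_0$ is connected. If $Q$ is a cycle, it uses either no handle or both, and the claim follows. If $Q$ is a path, then $u$ and $v$ lie in different components of $H-e$, so $Q$ cannot leave $\Gamma_0$ and return.

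Let $b$ be the number of heavy edges of $Q$. One gadget and both handles have total weight at most $10<\kappa$, so $b\ge1$. Since $bV\le\kappa<NV$, we have $b\le N-1$. Deleting the heavy edges from $Q\cap\Gamma_0$ leaves at most $b+1\le N$ paths, which we call *visits*. Each visit lies in one gadget and has at most six edges. Therefore
$$\kappa\ \le\ bV+6(b+1)+2\ \le\ (N-1)V+6N+2\ =\ \kappa.$$
Equality holds throughout. Thus $Q$ uses both handles and makes $N$ visits, each of which covers its gadget.

In particular, $Q\cap\Gamma_0$ is a path from $s_1$ to $s_w$, and both ends of every visit are ports. By Lemma 5, each visit joins a top port to a bottom port. Each link joins a bottom port to a top port on the next level. So the path changes its vertical direction only at connectors, and deleting these leaves disjoint full descents. Together they cover $N=wh$ gadgets, so there are $w$ of them. Lemma 6 completes the proof. □

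**Lemma 8.** *If $e$ is not anchored, an instance $(G,k)$ of $(H,e)$-*SUBGRAPH($k$) *can be turned in polynomial time into a disjunction of instances of* PATH *with parameter $O(k)$. These are planar if $G$ is.*

*Proof.* The edge $e=uv$ is a bridge. On one of its sides, say that of $v$, all vertices have degree at most two in $H$. This side is therefore a path starting at $v$, with some number $p_0\ge0$ of edges. Let $H_0$ be $H$ without this side. Then $H_e^k$ is $H_0$ with a path of $p=k+p_0$ edges attached at $u$.

Try all embeddings of $H_0$ into $G$, of which there are polynomially many. For each one, let $s$ be the image of $u$. Delete the other image vertices, and let $G'$ be the remaining component that contains $s$. We must decide whether $G'$ has a path of $p$ edges starting at $s$.

Attach a new path of $2p$ edges at $s$, and ask for any path of $3p$ edges. Such a path clearly exists if the desired one does. Conversely, consider a path of $3p$ edges. If it uses a new edge, its part in $G'$ starts at $s$ and has at least $p$ edges. If it lies in $G'$, follow a shortest path from $s$ to it and continue along its longer part. This gives at least $3p/2$ edges. □

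PATH($k$) has a polynomial Turing kernel on planar graphs [9]. Theorem 2 now follows from Theorem 1 and Lemmas 2, 7 and 8.

Take for $H$ a triangle, or the six-vertex tree in which $e$ joins two vertices of degree three. This gives the following.

**Corollary 1.** *On planar graphs of maximum degree three, the following are* WK[1]-*complete:*

- CYCLE($k$)*;*
- *finding a given tree with four leaves, parameterized by its size.*

*In particular,* SUBGRAPH ISOMORPHISM($k$) *is* WK[1]-*hard on planar graphs.*

### 4.3 Directed Paths

Long links are of no use for DIRECTED PATH($k$), since a longer path is never a disadvantage. Instead, the directions limit the number of gadgets that a path can visit.

**Lemma 9.** STRAIGHT LINKAGE($w+h$) *with even $w$ has a PPT to* DIRECTED PATH($k$)*. The underlying graph of the output is planar of maximum degree three.*

*Proof.* In $\Gamma$, replace every gadget edge by two opposite arcs, and direct every link downwards. Add the *return arcs* $(t_i,s_{i+1})$ for $i\in[w-1]$. Output the resulting digraph $D$ and the number $k=7wh$.

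The outer ports occur around the rectangle in the cyclic order $s_1,\dots,s_w,t_w,\dots,t_1$. In this order the pairs $\{t_i,s_{i+1}\}$ are nested, so the return arcs can be drawn outside the rectangle without crossings. The underlying graph still has maximum degree three.

If $X$ connects $[w]$ to $[w]$, the descents of Lemma 6 and the return arcs form a directed path on $7wh$ vertices.

Conversely, take a directed path on $7wh$ vertices and delete its return arcs. At most $w$ pieces remain. All other arcs between gadgets lead downwards, so each piece visits at most one gadget on each level, and does so only once. A piece therefore has at most $7h$ vertices, with equality only if it is a full descent. It follows that there are exactly $w$ pieces and that all are full descents. Lemma 6 applies. □

This proves Theorem 3 for paths. For DIRECTED CYCLE($k$), take an instance of CYCLE($k$) from Corollary 1 and replace every edge by two opposite arcs. For $k\ge3$ the answer is unchanged.

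### 4.4 Further Consequences

Undirected PATH($k$) has a polynomial Turing kernel on every class excluding a topological minor [11]. For the other three problems, the dividing line is bounded treewidth.

**Corollary 2.** *Let $\mathcal G$ be a graph class closed under topological minors. Restrict* CYCLE($k$), DIRECTED PATH($k$) *and* DIRECTED CYCLE($k$) *to inputs whose underlying graph is in $\mathcal G$. If $\mathcal G$ has bounded treewidth, all three take polynomial time. Otherwise all three are* WK[1]-*hard.*

*Proof.* The vertex sets of cycles, directed paths and directed cycles are definable in monadic second-order logic with edge-set quantifiers. On graphs of bounded treewidth, the existence of such a set with prescribed cardinality can be tested in polynomial time [2].

If $\mathcal G$ has unbounded treewidth, every planar graph is a minor of some member [13]. A minor of maximum degree three is also a topological minor. Hence $\mathcal G$ contains all planar graphs of maximum degree three, and Corollary 1 and Theorem 3 apply. □

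The requirement of an exact cycle length can also be relaxed.

**Corollary 3.** *The following problems, parameterized by $k$, are* WK[1]-*hard:*

- *for any fixed $0<\varepsilon<1$, finding a cycle of length between $k$ and $k+k^{1-\varepsilon}$ in a planar graph of maximum degree three;*
- *finding a directed cycle of length at least $k$ in a digraph that becomes planar when one arc is deleted.*

*Proof.* For the first problem, take an instance of CYCLE from Corollary 1, with target length $K$. Replace every edge by a path of $m=K^{\lceil1/\varepsilon\rceil}$ edges, and put $k=Km$. All cycle lengths are now multiples of $m$, and $k^{1-\varepsilon}<m$. So the only possible length in the given range is $k$.

For the second, add a further return arc $(t_w,s_1)$ to the digraph of Lemma 9. The descents of Lemma 6, if they exist, now close into a cycle on $7wh$ vertices. Conversely, a cycle on at least $7wh$ vertices is not contained in a gadget, so it uses a return arc. Deleting its return arcs leaves at most $w$ pieces, and the count in Lemma 9 shows that they are $w$ full descents. □

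## 5 Discussion

Three of the four uncolored path and cycle problems of [8] are WK[1]-complete, and neither planarity nor bounded degree helps. A polynomial Turing kernel for any of them would give one for every problem in WK[1].

The proofs also indicate why undirected long paths behave differently. Lemma 7 limits the number of gadget visits by a prescribed length, and Lemma 9 does so by directions. A long undirected path has neither limit. It can turn around at a junction, lose a few vertices, and gain many more in another branch of the lookup table.

One planar variant is left open here, namely directed cycles of length at least $k$. Lemma 9 needs neighboring strands of the solution to run in the same direction. Consecutive crossings of a line by a simple closed curve in the plane have opposite directions, so the extra arc in Corollary 3 cannot simply be redrawn. It would be interesting to know whether this problem has a polynomial Turing kernel on planar digraphs.

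## A Problem Zoo

CLIQUE:
**Input:** An $n$-vertex graph and an integer $k$.
**Task:** Determine whether some $k$ vertices are pairwise adjacent.

CYCLE / DIRECTED CYCLE:
**Input:** A graph / digraph and an integer $k$.
**Task:** Determine whether it has a simple cycle / directed cycle on exactly $k$ vertices.

$(H,e)$-SUBGRAPH:
**Input:** A graph and an integer $k\ge1$.
**Task:** Determine whether it has a subgraph isomorphic to $H_e^k$.

PATH / DIRECTED PATH:
**Input:** A graph / digraph and an integer $k$.
**Task:** Determine whether it has a simple path / directed path on $k$ vertices.

STRAIGHT LINKAGE:
**Input:** A block of width $w$ and height $h$.
**Task:** Determine whether it has $w$ node-disjoint routes.

SUBGRAPH ISOMORPHISM:
**Input:** A graph $G$ and a $k$-vertex graph $P$.
**Task:** Determine whether $G$ has a subgraph isomorphic to $P$.
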